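# A short proof of the dynamic (1+ε) ln n set cover theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomon and Uzrad showed that a $(1+\epsilon)\ln n$-approximate weighted set cover can be maintained with amortized update time $O_\epsilon(f\log n)$ and amortized recourse $O_\epsilon(\min\{\log n,\log C\})$. They proved the analogous result for dominating set. We give a short, self-contained proof of both. Our algorithm has one invariant and one kind of local move, and it never rebuilds a solution. A single potential function bounds both the time and the recourse. The proof also improves the dependence on $\epsilon$ and replaces $n$ by the maximum set size in all bounds.

## 1. Introduction

### 1.1 Setting

In *dynamic set cover* there is a fixed family of sets with costs $c(S)\in[1/C,1]$. The universe starts empty, and each update inserts or deletes one element. An inserted element comes with the list of the sets containing it, of which there are between $1$ and $f$.

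We identify each set with its elements that are currently present. At most $n$ elements are present at any time. The parameter $\kappa\le n$ is a given upper bound on $|S|$ for all sets at all times; $\kappa=n$ is always valid. We write $H_k=\sum_{i=1}^k 1/i$.

In *dynamic dominating set* there are $n$ vertices with costs in $[1/C,1]$. The graph starts with no edges, each update inserts or deletes one edge, and degrees never exceed $\Delta$.

*Recourse* is the number of additions to and removals from the maintained solution. An amortized bound $B$ means that the first $t$ updates cost at most $tB$ in total, for every $t$. As in [SU23], arithmetic on reals, integer powers and rounded logarithms take constant time.

### 1.2 Previous results

Our subject is the following theorem.

**Theorem A** (Solomon and Uzrad [SU23]). *For any $\epsilon>0$, one can maintain a $(1+\epsilon)\ln n$-approximate weighted set cover in amortized time $O(\epsilon^{-5}f\log n)$, and a $(1+\epsilon)\ln n$-approximate weighted dominating set in amortized time $O(\epsilon^{-5}\Delta\log n)$. In both cases the amortized recourse is $O(\epsilon^{-4}\min\{\log n,\log C\})$.*

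Two conventions are implicit in this statement. First, $\log C$ is read as $\log 2C$, so that unit costs give constant recourse. Second, the proof in [SU23, Section 6] assumes $\ln n\ge1/\epsilon$ to absorb the additive term in $H_n\le 1+\ln n$, and then rescales $\epsilon$.

Earlier, Gupta, Krishnaswamy, Kumar and Panigrahi [GKKP17] obtained approximation $O(\log n)$ with amortized time $O(f\log n)$. Hjuler et al. [HIPS19] adapted this to unweighted dominating set.

Solomon, Uzrad and Zhang [SUZ24] later achieved approximation $(1+\epsilon)\ln n$ in *worst-case* time $O(\epsilon^{-2}f\log n)$. This reproves the approximation and time bounds of Theorem A, but their theorem does not include its recourse bound.

Recent work obtains worst-case recourse with a larger approximation ratio [BCP26, SU26, BCFP26, PS26]. In particular, Paul and Solomon [PS26] achieve $O(1)$ recourse and $O(f\log n)$ time, both in the worst case, with approximation $O(\log n)$. To our knowledge, [SU23] is the only previous proof of all of Theorem A.

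### 1.3 What is new

We give a new algorithm with a much shorter analysis. It proves the following.

**Theorem 1.** *Let $0<\epsilon\le1$. There are deterministic algorithms with the following guarantees.*

**(a) Set cover.** *After every update the cover is $(1+\epsilon)H_s$-approximate, where $s\le\kappa$ is the current maximum set size. The amortized update time is $O(\epsilon^{-2}f\log 2\kappa)$. The amortized recourse is $O(\epsilon^{-1}\min\{\log2\kappa,\log2C\})$.*

**(b) Dominating set.** *After every update the dominating set is $(1+\epsilon)H_{\Delta+1}$-approximate. The time and recourse bounds of (a) hold with $f=\kappa=\Delta+1$. If $\Delta$ is not known in advance, they hold with $f=\Delta+1$ and $\kappa=n$.*

Theorem A follows by taking $\kappa=n$ and rescaling $\epsilon$. Indeed, under the same assumption $\ln n\ge1/\epsilon$,
$$(1+\epsilon)H_n\le(1+\epsilon)^2\ln n\le(1+3\epsilon)\ln n .$$

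Theorem 1 also lowers the factor $\epsilon^{-4}$ in the recourse to $\epsilon^{-1}$, and the factor $\epsilon^{-5}$ in the time to $\epsilon^{-2}$. For known $\Delta$, its dominating set bounds do not depend on $n$. Like Theorem A, it is amortized, so it does not subsume the worst-case results above.

### 1.4 Sources of ideas

- Groups labelled by sets, singleton groups for new elements, and geometric rounding come from [GKKP17].
- The form of the move and the harmonic inequality that we use as the invariant come from the static local search of Gupta, Lee and Li [GLL23]. Their potential is Rosenthal's [Ros73].
- Gupta and Levin [GL20] bound recourse with entropy-like potentials, including a power whose exponent depends on $C$. Paul and Solomon [PS26] also charge element moves and set changes to a common budget.
- Lemma 3 is a case of the Tomić–Weyl weak majorization inequality (see [MOA11]).
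- The reduction in Section 5 follows [SUZ24].

The new step is to apply a concave function to each term of Rosenthal's potential. Majorization shows that this loses nothing in the approximation ratio. We can therefore choose the function so that each move pays for both its running time and its recourse. The proof below uses no external result.

## 2. The algorithm

Put
$$\beta=\sqrt{1+\epsilon},\qquad L=\log_2 (2\kappa),\qquad M=\log_2 (2C).$$
Then $\beta<2$, $\;\beta-1\ge\ln\beta\ge\epsilon/3$, and $L,M\ge1$. For $x>0$, let $[x]$ be the largest integer power of $\beta$ that is at most $x$. Thus $x/\beta<[x]\le x$. Define
$$g(x)=\frac{\ln x}{L}+x^{1/M}\qquad(x>0).$$
This function is concave and has positive derivative. Its first term will pay for time, and its second for recourse.

**Groups and prices.** We maintain a partition of the elements into *groups*. Each group $G$ has a fixed *label*, which is a set $S\supseteq G$, and we write $c(G)=c(S)$. Several groups may have the same label. A group that becomes empty is discarded. The output is the collection of labels in use, which is always a cover.

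The members of a group share its cost equally, up to rounding. The *price* of $e\in G$ is
$$p(e)=\big[\,c(G)/|G|\,\big].$$

A set $S$ is *overloaded* if
$$\sum_{e\in S}p(e)>\beta\,H_{|S|}\,c(S).\tag{1}$$
A nonempty subset $T\subseteq S$ is *improving* for $S$ if
$$\sum_{e\in T}g\big(p(e)\big)>\sum_{i=1}^{|T|}g\big(\beta\,[c(S)/i]\big).\tag{2}$$

> **Processing an update.**
>
> 1. If $e$ is inserted, create the group $\{e\}$, labelled by a cheapest set containing $e$. If $e$ is deleted, remove it from its group.
> 2. While some set $S$ is overloaded, perform a **move**: find an improving $T\subseteq S$, remove its elements from their groups, and make $T$ a new group with label $S$.

A group never gains elements after its creation.

## 3. Approximation and recourse

**Lemma 2** (approximation). *If no set is overloaded, the output costs at most $(1+\epsilon)H_s\cdot\mathrm{OPT}$.*

*Proof.* Let $\mathcal O$ be an optimal cover. The output costs at most
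$$\sum_G c(G)\le\beta\sum_e p(e)\le\beta\sum_{S\in\mathcal O}\sum_{e\in S}p(e)\le\beta^2H_s\sum_{S\in\mathcal O}c(S).\qquad\square$$

**Lemma 3** (a move exists). *Let $S$ be overloaded. List its elements so that their prices satisfy $p_1\ge\dots\ge p_r$. Then some prefix of the list is improving. If the shortest such prefix has length $k$, then $p_k>c(S)/k$.*

*Proof.* Put
$$q_i=\beta[c(S)/i],\qquad D_j=\sum_{i=1}^j\big(g(p_i)-g(q_i)\big),\qquad w_i=\frac1{g'(p_i)},$$
with $D_0=0$ and $w_{r+1}=0$. The prefix of length $j$ is improving exactly when $D_j>0$.

Concavity of $g$ gives $w_1\ge\dots\ge w_r>0$. It also gives $g(q_i)\le g(p_i)+g'(p_i)(q_i-p_i)$, that is, $p_i-q_i\le w_i\big(g(p_i)-g(q_i)\big)$. By (1) and summation by parts,
$$0<\sum_{i=1}^r(p_i-q_i)\le\sum_{i=1}^r w_i\big(g(p_i)-g(q_i)\big)=\sum_{j=1}^r(w_j-w_{j+1})D_j .$$
Hence some $D_j$ is positive. If $k$ is the first such index, then $D_k>0\ge D_{k-1}$. So $g(p_k)>g(q_k)$, and therefore $p_k>q_k>c(S)/k$. $\square$

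**Lemma 4** (moves are few and small). *Consider any point of the execution during the first $t$ updates. Let $N$ be the number of moves completed so far, and let $K$ be the sum of their sizes $|T|$. Then*
$$K\le 6Lt/\epsilon\qquad\text{and}\qquad N\le12Mt/\epsilon .$$

*Proof.* Let $c_e$ be the cost of a cheapest set containing $e$. Define
$$\Phi=\sum_G\sum_{i=1}^{|G|}g\big([c(G)/i]\big)\;-\;\sum_e g\big([c_e/\kappa]\big),$$
where the sums range over the current groups and elements. Whenever $e\in G$ and $i\le|G|$, we have $c(G)\ge c_e$ and $i\le\kappa$, so
$$g\big([c(G)/i]\big)\ge g\big([c_e/\kappa]\big).\tag{3}$$
Pairing the $|G|$ terms of each group with its members shows that $\Phi\ge0$ at all times. Initially $\Phi=0$.

*Insertion.* Inserting $e$ increases $\Phi$ by
$$g([c_e])-g([c_e/\kappa])\le\frac{\ln(\beta\kappa)}L+1\le2 .$$

*Deletion.* Deleting $e$ from $G$ removes the last term of $G$ and the term of $e$. By (3), $\Phi$ does not increase.

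*Move.* Let the new group be $T$, with label $S$. Write $k=|T|$ and $x_i=[c(S)/i]$, and let $p$ denote the prices before the move.

Take the elements of $T$ out of their old groups one at a time. Taking out $e$ removes the current last term of its group. That group has not grown since the move began, so this term is at least $g(p(e))$. The new group then adds $\sum_{i\le k}g(x_i)$. By (2), $\Phi$ decreases by at least
$$\sum_{e\in T}g(p(e))-\sum_{i=1}^k g(x_i)\;>\;\sum_{i=1}^k\big(g(\beta x_i)-g(x_i)\big)\;=\;\frac{k\ln\beta}{L}+\big(\beta^{1/M}-1\big)\sum_{i=1}^k x_i^{1/M}.$$
We have $\beta^{1/M}-1\ge(\ln\beta)/M$ and $x_1^{1/M}\ge(2C)^{-1/M}=1/2$. So the decrease is at least
$$\frac\epsilon3\Big(\frac kL+\frac1{2M}\Big).$$

The total decrease of $\Phi$ cannot exceed its total increase. Hence
$$\frac\epsilon3\Big(\frac KL+\frac N{2M}\Big)\le2t,$$
which gives both bounds. $\square$

By Lemmas 3 and 4, the loop in step 2 can always proceed and always terminates. Lemma 2 therefore applies after every update.

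A set enters the output only when a group is created, and leaves only when a group is discarded. At most $t+N$ groups are created, and $N\le K$. So the total recourse is at most
$$2(t+N)=O\big(t\,\epsilon^{-1}\min\{L,M\}\big).$$
This proves the approximation and recourse bounds of Theorem 1(a).

## 4. Update time

**Data structures.** All lists are doubly linked, and each item keeps pointers to its list entries. Each group stores its label, size, price and list of members. Each element stores its group and the sets containing it. We also keep a list of the overloaded sets.

Each set $S$ stores $|S|$, $H_{|S|}$, the sum $\sum_{e\in S}p(e)$, and the number of groups it labels. The last of these determines whether $S$ is in the output. The set also stores an array of lists, called *buckets*:

- a *top bucket*, holding the elements of $S$ with price above $\beta c(S)$;
- one bucket for each power of $\beta$ in $\big(c(S)/\kappa,\;\beta c(S)\big]$, holding the elements of $S$ with that price.

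Cheaper elements of $S$ are in no bucket. The array has $O(L/\epsilon)$ entries. We create it when $S$ first receives an element, at a cost of $O(fL/\epsilon)$ per insertion.

When an element is inserted, deleted or given a new price, we visit the at most $f$ sets containing it. For each one we update its numbers and buckets and retest (1). This takes $O(f)$ time in all.

**Finding a move.** Let $S$ be overloaded. If its top bucket contains an element $e$, then $\{e\}$ is improving, because $p(e)>\beta[c(S)]$.

Otherwise, read the buckets in decreasing order of price, one element at a time, keeping running totals of the two sides of (2). Stop at the first improving prefix. Each element takes constant time, since $g$ is needed only at powers of $\beta$, where $g(\beta^j)=j(\ln\beta)/L+(\beta^{1/M})^j$.

By Lemma 3, the first improving prefix exists. If its length is $k$, all its prices exceed $c(S)/k\ge c(S)/\kappa$. So it lies within the buckets, and the scan inspects at most $2+\log_\beta k$ of them. Finding a move of size $k$ therefore takes $O(k+\log_\beta k)=O(k/\epsilon)$ time. Changing the partition takes $O(k)$ time. Over all moves, this is $O(K/\epsilon)$.

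**Maintaining prices.** After each insertion, deletion or move, recompute the price of every group that was just created or lost an element. This takes constant time per element inserted, deleted or moved. If the group is new or its price has changed, give the new price to each member, in $O(f)$ time each.

Consider a group $G$ created with $b$ members. Its initial price exceeds $c(G)/(\beta b)$. Since $G$ only shrinks, each change multiplies its price by at least $\beta$. After the $j$-th change its price exceeds $\beta^{j-1}c(G)/b$, so it has fewer than $b\beta^{1-j}$ members. Over the whole life of $G$, its members therefore receive at most
$$b+\sum_{j\ge1}b\beta^{1-j}=O(b/\epsilon)$$
new prices. The initial sizes of all groups sum to at most $t+K$. Hence maintaining prices takes $O(f(t+K)/\epsilon)$ time.

**Total.** By Lemma 4, the first $t$ updates take time
$$O\big(tfL/\epsilon+f(t+K)/\epsilon\big)=O\big(t\,\epsilon^{-2}fL\big).$$
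This completes the proof of Theorem 1(a). $\square$

## 5. Dominating set

Create a set $S_w$ of cost $c(w)$ for every vertex $w$. The elements are the vertices that are currently not isolated. Such a vertex $v$ belongs to $S_v$ and to $S_w$ for every neighbor $w$. Run the set cover algorithm on this instance. Output the set $I$ of isolated vertices together with every $w$ for which $S_w$ is in the cover.

Every dominating set contains $I$, and vertices of $I$ dominate only themselves. So the minimum cost of a dominating set is $c(I)$ plus the optimum of the set cover instance. All sets have size at most $\Delta+1$. By Theorem 1(a), the output is a $(1+\epsilon)H_{\Delta+1}$-approximate dominating set.

Initially there are no edges, so the set cover instance starts empty, as required. When an edge $uv$ is inserted or deleted, first delete the elements $u$ and $v$ if they are present. Then insert those of $u,v$ that are not isolated, as new elements with their new lists of sets.

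Each edge update thus causes at most four set cover updates, at most two changes to $I$, and $O(\Delta)$ further work. Frequencies and set sizes stay at most $\Delta+1\le n$ throughout. Theorem 1(b) now follows from Theorem 1(a). $\square$

## 6. Comparison with the earlier proofs

Both [SU23] and [SUZ24] allow their level conditions to be violated, measure the accumulated violation, and rerun the static greedy algorithm on a carefully chosen part of the solution. The present proof needs none of this. The table shows what replaces each component of [SU23].

| In [SU23] | Here |
|---|---|
| Three invariants, with dirt counters for every level | No set is overloaded |
| Local rises, partial resets and global resets | One move |
| A search for the highest half-critical level | Not needed |
| Separate token arguments for rises, resets and recourse, two of them by induction over levels | Lemma 4 |
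| Approximate prefix counters, refreshed on a binary-counter schedule | One exact price sum per set |
| Several arguments restricting the range of levels, to remove $C$ from the running time | The subtracted term in $\Phi$, and $p_k>c(S)/k$ |

Solomon and Uzrad introduced resets because the local charging argument of [GKKP17] needs a constant-factor slack, which then appears in the approximation ratio. The following informal calculation explains how test (2) avoids that loss.

Ignore rounding and take $g=\ln$. Test (2) then says that the geometric mean of the $k$ old prices exceeds $\beta c(S)/(k!)^{1/k}$. For large $k$, this is about $2.718\,\beta$ times the new price $c(S)/k$. So the moving elements do gain a constant factor on average, and this gain pays for the elements they leave behind. But $c(S)/(k!)^{1/k}$ is exactly the geometric mean of the prices $c(S),c(S)/2,\dots,c(S)/k$ that the static greedy analysis already allows. The constant slack therefore costs nothing in the approximation ratio.
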